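\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the sharp dimension bounds\\
for right-angled hyperbolic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Kolpakov recently proved that right-angled hyperbolic polytopes of
finite volume exist only up to dimension eight, and only up to
dimension four if every vertex is ideal. We give a short proof of both
bounds. It applies the reversed Cauchy--Schwarz inequality to three
sides of a single two-dimensional face, and needs neither facet counts
nor bounds for spherical codes.
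\end{abstract}

\section{Introduction}

The reflections in the facets of a right-angled hyperbolic polytope of
finite volume generate a lattice, and such polytopes exist only in low
dimensions. Potyagailo and Vinberg~\cite{PV} bounded the dimension by
fourteen, and Dufour~\cite{Dufour} lowered the bound to twelve. For
polytopes without finite vertices, Kolpakov obtained the bound six
in~\cite{K24}. He has now found the optimal bounds in both
cases~\cite{K}. This note gives a simpler proof of his two theorems.

By a \emph{polytope} we mean an intersection of finitely many closed
half-spaces of $\HH^n$, $n\ge2$, that has finite positive volume.
Equivalently, it is the full-dimensional convex hull of finitely many
finite or ideal points. Faces are nonempty subsets of $\HH^n$. Thus
ideal vertices are not counted as faces, and two faces \emph{meet}
only if they have a common finite point. A polytope is
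\emph{right-angled} if all its dihedral angles are $\pi/2$. For a
polygon this means a right angle at each finite vertex, with ideal
vertices allowed.

\begin{theorem}[Arbitrary vertices]\label{thm:general}
If $\HH^n$ contains a right-angled polytope of finite volume, then
$n\le8$.
\end{theorem}

\begin{theorem}[Ideal vertices only]\label{thm:ideal}
If $\HH^n$ contains a right-angled polytope of finite volume all of
whose vertices are ideal, then $n\le4$.
\end{theorem}

Neither bound can be lowered, in view of the eight-dimensional polytope
of~\cite{PV} and the regular ideal $24$-cell.

\subsection{Outline of the proofs}
Fix an interior point and take the two-dimensional face whose plane is
farthest from it. In Section~\ref{sec:face} we show that if a sum of
$c$ unit normals to the sides of this face has Lorentz square at most
$-c$, then $n\le c+1$. It remains to find such a sum in an arbitrary
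right-angled polygon. The sum $3m_0+2m_1+2m_2$ of three suitable
normals gives $c=7$ (Section~\ref{sec:general}). In an ideal polygon,
$m_0+m_1+m_2$ gives $c=3$ (Section~\ref{sec:ideal}).

\subsection{Previous work}
The proof in~\cite{K} projects an interior point to a farthest facet,
and repeats this until it reaches a face of dimension six, or four in
the ideal case. The facets of that face are then counted. The upper
counts come from a cubic polynomial bound for spherical codes and from
Musin's kissing-number theorem~\cite{Musin}. The lower counts come from
Dufour's minimum of $27$ facets in dimension six~\cite{Dufour} and from
the characterization of the $24$-cell by its number of
facets~\cite{K24}. None of these four results is used here.

We take from~\cite{K} the idea that projecting along orthogonal normals
of large height makes the remaining heights small. What is new is to
pass to a polygon, which can be done in one step, and to replace the
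counting by an inequality for three of its sides. The choice of a
farthest face goes back to Nikulin~\cite{Nikulin}, who used facets;
Bogachev~\cite{Bogachev} used edges. The weights $3,2,2$ were suggested
by the classical expression of the anticanonical class of the del Pezzo
surface of degree seven in terms of its three exceptional curves;
see~\cite{Manin}.

Apart from elementary hyperbolic geometry, we need one standard fact,
which is also used in~\cite{K}. The \emph{wall} of a facet is the
hyperplane containing it.

\begin{proposition}[Andreev~\cite{Andreev}]\label{prop:andreev}
Suppose that no dihedral angle of a polytope in $\HH^n$, $n\ge2$,
exceeds $\pi/2$. If two facets do not share a face of codimension two,
then their walls are disjoint in $\HH^n$.
\end{proposition}

See also~\cite[\S2.1]{Vinberg}, and~\cite[Section~2]{Martelli} for a
recent proof.

\section{The farthest two-face}\label{sec:face}

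We work in the hyperboloid model in $\RR^{n,1}$ and write
$x^2=\ip{x}{x}$, so that points of $\HH^n$ have $x^2=-1$. A
\emph{normal} of a polytope is the outward unit normal $m$ of a facet:
$m^2=1$, and $\ip{x}{m}\le0$ on the polytope. By
Proposition~\ref{prop:andreev}, the normals of two distinct facets of a
right-angled polytope or polygon satisfy
\begin{equation}\label{eq:gram}
 \ip{m}{m'}=0\ \text{ if the facets meet},\qquad
 \ip{m}{m'}\le-1\ \text{ otherwise}.
\end{equation}

Let $P\subset\HH^n$ be right-angled, with $n\ge3$. By~\eqref{eq:gram},
the facets through any point of $P$ are mutually orthogonal, so the
tangent cone there has the form $\RR_{\ge0}^k\times\RR^{n-k}$.
Hence a face of codimension $k$ lies in exactly $k$ facets, and any $j$
facets with a common point intersect in a face of codimension $j$.

In particular, a two-face $F$ lies in $n-2$ facets, whose normals
$e_1,\ldots,e_{n-2}$ are orthonormal. Each side of $F$ lies in exactly
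one further facet. The normal of that facet is orthogonal to every
$e_i$, so it is also the normal of the side within the plane of $F$.
It follows that $F$ is a right-angled polygon whose normals are normals
of $P$. Its vertices, finite or ideal, are vertices of $P$.

\begin{lemma}[Farthest two-face]\label{lem:face}
Every right-angled polytope $P\subset\HH^n$, $n\ge3$, has a two-face
$F$ with the following property. If a sum $v$ of $c\ge1$ normals of
$F$, repetitions allowed, satisfies $v^2\le-c$, then $n\le c+1$.
\end{lemma}
\begin{proof}
Fix an interior point $q$ of $P$, and call $t(m)=-\ip{q}{m}>0$ the
\emph{height} of a normal $m$. Choose a two-face $F$ that maximizes
$\sum_i t(e_i)^2$, where $e_1,\ldots,e_{n-2}$ are the normals of the
facets containing $F$. Number them so that $t=t(e_1)$ is the smallest
of their heights.

Let $m$ be the normal of a side of $F$. The $n-2$ facets with normals
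$m,e_2,\ldots,e_{n-2}$ all contain this side, so they intersect in a
two-face. The choice of $F$ therefore gives $t(m)\le t$. Summing over
the $c$ terms of $v$, we obtain
\[
 0<-\ip{q}{v}\le ct.
\]

Put $p=q+\sum_i t(e_i)e_i$. The $e_i$ are orthonormal and orthogonal
to $v$, so
\[
 -p^2=1+\sum_i t(e_i)^2\ge1+(n-2)t^2,
 \qquad \ip{p}{v}=\ip{q}{v}.
\]
Both $p$ and $v$ are timelike, and the reversed Cauchy--Schwarz
inequality gives
\[
 c^2t^2\ \ge\ \ip{p}{v}^2\ \ge\ (-p^2)(-v^2)\ \ge\
 c\bigl(1+(n-2)t^2\bigr).
\]
Thus $(c+2-n)\,t^2\ge1$. The integer $c+2-n$ is therefore positive,
that is, $n\le c+1$.
\end{proof}

\section{The general bound from three sides}\label{sec:general}

\begin{lemma}\label{lem:polygon}
Every right-angled polygon has a side that is disjoint from at least
two other sides.
\end{lemma}
\begin{proof}
A side meets at most two others, so any side will do if there are five
or more. A hyperbolic quadrilateral has angle sum less than $2\pi$, so
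a right-angled one has an ideal vertex. A side ending there meets at
most one of the other three. A hyperbolic triangle has angle sum less
than $\pi$, so a right-angled one has at least two ideal vertices. The
side joining two of them meets neither of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $n\ge3$. Let $F$ be the face given by
Lemma~\ref{lem:face}. By Lemma~\ref{lem:polygon} and~\eqref{eq:gram}
applied to $F$, it has normals $m_0,m_1,m_2$ with
\[
 \ip{m_0}{m_1}\le-1,\qquad \ip{m_0}{m_2}\le-1,\qquad
 \ip{m_1}{m_2}\le0.
\]
The vector $v=3m_0+2m_1+2m_2$ is a sum of seven normals of $F$, and
\[
 v^2=17+12\ip{m_0}{m_1}+12\ip{m_0}{m_2}+8\ip{m_1}{m_2}\le17-24=-7.
\]
Lemma~\ref{lem:face} with $c=7$ gives $n\le8$.
\end{proof}

\section{The ideal bound from three sides}\label{sec:ideal}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Again assume $n\ge3$, and let $F$ be the face given by
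Lemma~\ref{lem:face}. It has no finite vertex, so no two of its sides
meet. By~\eqref{eq:gram}, the normals $m_0,m_1,m_2$ of any three sides
have pairwise products at most $-1$. Hence $v=m_0+m_1+m_2$ satisfies
\[
 v^2\le3-6=-3,
\]
and Lemma~\ref{lem:face} with $c=3$ gives $n\le4$.
\end{proof}

\end{document}
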